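\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[WEIGHTED SHIFTS WITH PROPERTY $(\beta)$]{ON THE CHARACTERIZATION OF WEIGHTED SHIFT OPERATORS WITH BISHOP'S PROPERTY $(\beta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in terms of the weights, the unilateral and bilateral weighted shifts with Bishop's property $(\beta)$, the decomposable bilateral shifts, and the unilateral shifts with Dunford's condition $(C)$. Bourhim's conjectures on condition $(C)$ are proved for unilateral shifts and disproved for bilateral ones.
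\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a weighted shift can be read off from its weights \cite{shi}, but its local spectral theory is less complete. Bourhim \cite{bou} and Miller, Miller and Neumann \cite{mmn} found necessary conditions for Dunford's condition $(C)$, Bishop's property $(\beta)$ and decomposability, all in terms of exponential growth rates; see Theorem \ref{known}. In the other direction, Badea and M\"uller \cite{bm} proved that an operator $T$ has $(\beta)$ whenever
\begin{equation}\label{beur}
\sum_{n\ge1}n^{-2}\log\max\big(\|T^n\|,m(T^n)^{-1}\big)<\infty ,
\end{equation}
where $m$ denotes the lower bound. To our knowledge, the problem recorded in \cite{bou} of deciding which shifts have these three properties has remained open.

We solve this problem for $(\beta)$, for decomposability, and for $(C)$ in the unilateral case. In the notation fixed below, the results are as follows.
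\begin{itemize}
\item A shift with $r_1(S)=r(S)>0$ has $(\beta)$ if and only if, for every $\e>0$, the sequence $\log(\beta_n/r(S)^n)$ lies at bounded distance from the values on the integers of an $\e$-Lipschitz subharmonic function. This is in turn equivalent to an explicit inequality (W) for the weights. All other shifts are quasi-nilpotent, fail $(\beta)$, or reduce to this case (Theorems \ref{betau} and \ref{betab}).
\item A bilateral shift that is not quasi-nilpotent is decomposable if and only if $r_1(S)=r(S)$ and $\sum_{j\ge1}j^{-1}\log(\omega_{k+j}/\omega_{k-j})$ converges uniformly in $k\in\Z$ (Theorem \ref{dec}).
\item A unilateral shift satisfies $(C)$ if and only if $r_3(S)=r(S)$, as conjectured in \cite{bou} (Theorem \ref{Cu}).
\end{itemize}
The bilateral conjectures of \cite{bou} on $(C)$ hold under an additional hypothesis (Theorem \ref{Cb}) and fail in general (Example \ref{exC}). We do not obtain a full description of the bilateral shifts with $(C)$. Questions 1--4 of \cite{bou} all have negative answers.

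Some of our tools have a history in neighbouring problems. Domar \cite{dom} and Atzmon \cite{atz} used entire functions of small exponential type to find invariant subspaces of bilateral shifts. Koosis \cite{koo} related the existence of such functions to an obstacle problem for superharmonic functions.

Let $T$ be a bounded operator on a complex Banach space $Y$. We write $r(T)$ for its spectral radius and put
$$m(T)=\inf_{\|h\|=1}\|Th\|,\quad r_1(T)=\lim_n m(T^n)^{1/n},\quad q(T)=\min_{\lambda\in\sigma(T)}|\lambda|.$$
The \emph{local spectrum} $\sigma_T(h)$ consists of the points near which $(T-\lambda)f(\lambda)=h$ has no analytic solution. The operator satisfies \emph{condition $(C)$} if $\{h:\sigma_T(h)\subset F\}$ is closed for every closed $F\subset\C$. This holds in particular if $T$ has \emph{fat local spectra}, meaning that $\sigma_T(h)=\sigma(T)$ for all $h\ne0$. It has \emph{property $(\beta)$} if $f\mapsto(T-\lambda)f$ is injective with closed range on the space of analytic functions $U\to Y$, for every open set $U$. It has $(\beta)$ \emph{at a point} if this holds for all open subsets of some neighbourhood of that point. It has \emph{property $(\delta)$} if, for every open cover $\{U_1,U_2\}$ of $\C$, every vector is a sum $h_1+h_2$ such that $(T-\lambda)f(\lambda)=h_j$ has an analytic solution on $\C\setminus\overline{U_j}$. Finally, it is \emph{decomposable} if, for every finite open cover $(U_j)$ of $\C$, the space $Y$ is a sum of closed invariant subspaces $Y_j$ with $\sigma(T|Y_j)\subset U_j$. Our general reference is \cite{ln}.

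In what follows, $(e_n)_{n\in I}$ is an orthonormal basis of a Hilbert space $\h$, and $Se_n=\omega_ne_{n+1}$ with bounded positive weights. In the unilateral case $I=\Z_+$ and $J=[0,\infty)$; in the bilateral case $I=\Z$ and $J=\R$. Define $\beta_0=1$, $\beta_{n+1}=\omega_n\beta_n$ and $v_n=\beta_ne_n$, so that $Sv_n=v_{n+1}$. In the unilateral case put $r_3(S)=\limsup\beta_n^{1/n}$. In the bilateral case, $r_2^+(S)$ and $r_3^+(S)$ are the lower and upper limits of $\beta_n^{1/n}$ as $n\to+\infty$, while $r_2^-(S)$ and $r_3^-(S)$ are those of $\beta_{-n}^{-1/n}$. We also put
$$r_1^+(S)=\lim_n\Big(\inf_{k\ge0}\frac{\beta_{k+n}}{\beta_k}\Big)^{1/n},\qquad
r^-(S)=\lim_n\Big(\sup_{k>0}\frac{\beta_{-k}}{\beta_{-k-n}}\Big)^{1/n}.$$
The following standard facts will be used freely; see \cite{shi}, \cite{ln} and \cite[Section 2]{bou}.
\begin{itemize}
\item[$(R_1)$] We have $\|S^n\|=\sup_k\beta_{k+n}/\beta_k$, $m(S^n)=\inf_k\beta_{k+n}/\beta_k$, and $\sigma(S)=\{q(S)\le|\lambda|\le r(S)\}$.
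\item[$(R_2)$] Property $(\beta)$ passes to restrictions, and it holds if and only if it holds at every point. An upper triangular $2\times2$ operator matrix has $(\beta)$ at every point where both diagonal entries do. An invertible $T$ has $(\beta)$ at $\lambda\neq0$ if and only if $T^{-1}$ has it at $1/\lambda$. Quasi-nilpotent operators are decomposable.
\end{itemize}
We close the introduction with the three published results on which we rely. References to \cite{bou} follow the numbering of its arXiv version.

\begin{thm}[{\cite[3.7, 3.8, 4.6, 4.9, 4.11, 4.16]{bou}; see also \cite{mmn}}]\label{known}
\ \begin{itemize}
\item[$(a)$] For a unilateral shift, $(C)$ implies $r_3(S)=r(S)$, and $(\beta)$ implies $r_1(S)=r(S)$.
\item[$(b)$] For a bilateral shift, $(C)$ implies $r_2^-(S)=q(S)$ and $r_3^+(S)=r(S)$; property $(\beta)$ implies $r^-(S)=q(S)$ and $r_1^+(S)=r(S)$; and decomposability implies $r_1(S)=r(S)$. Moreover, one always has $\sigma_S(e_0)=\{r_2^-(S)\le|\lambda|\le r_3^+(S)\}$.
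\end{itemize}
\end{thm}

\begin{thm}[{\cite{ae}, \cite[Chapters 1 and 2]{ln}}]\label{AE}
An operator $T$ has $(\beta)$ if and only if $T^*$ has $(\delta)$, and if and only if $T$ is similar to the restriction of a decomposable Banach space operator to a closed invariant subspace. It is decomposable if and only if $T$ and $T^*$ both have $(\beta)$, and then $T^*$ is decomposable.
\end{thm}

\begin{thm}[{\cite[Theorem 4.4.2]{hor}}]\label{H}
If $u$ is subharmonic on $\C$ and $\int|g|^2e^{-2u}dA<\infty$, then $\bar\partial v=g$ has a solution with
$\int|v|^2e^{-2u}(1+|z|^2)^{-2}dA\le\int|g|^2e^{-2u}dA$.
\end{thm}

\section{Preliminaries}

This section contains the analysis common to both kinds of shifts. We write $z=x+iy$ and $w=\xi+i\eta$, and $\C_+$ denotes the upper half-plane. For a Lipschitz function $f$ on $\R$ and $0<s\le t$, put
$$D^f_{s,t}(x)=\int_s^t\frac{f(x+\tau)+f(x-\tau)-2f(x)}{\tau^2}\,d\tau .$$
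If $f$ is $\delta$-Lipschitz, then clearly
\begin{gather}
|D^f_{s,t}(x)|\le2\delta\log(t/s),\qquad |D^f_{s,t}(x)-D^f_{s,t}(x')|\le4\delta|x-x'|/s,\label{D1}\\
|D^f_{s,t}(x)-D^g_{s,t}(x)|\le 4s^{-1}\sup_{[x-t,x+t]}|f-g|.\label{D2}
\end{gather}

Assume throughout this section that $r_1(S)=r(S)>0$. Let $\phi(n)=\log(\beta_n/r(S)^n)$ for $n\in I$. Extend $\phi$ linearly between consecutive integers and, in the unilateral case, by zero to the negative axis. By $(R_1)$, $\phi$ is Lipschitz and
\begin{equation}\label{slow}
\sup_{|x-x'|\le L}|\phi(x)-\phi(x')|=o(L)\qquad(L\to\infty).
\end{equation}
Write $D=D^\phi$. Call $(a,R)$ \emph{admissible} if $R>L$ and, in the unilateral case, $a\ge2R$. Uniformly over admissible pairs, we have
\begin{equation}\label{hilb}
D_{L,R}(a)=\sum_{L<j\le R}\frac1j\log\frac{\omega_{k+j}}{\omega_{k-j}}+o(1)\qquad(L\to\infty,\ k=\lfloor a\rfloor).
\end{equation}
Indeed, by \eqref{slow}, integration by parts gives $\int_{L<|t|<R}\phi'(a+t)\,dt/t+o(1)$. The derivative $\phi'$ is bounded and equals $\log(\omega_n/r(S))$ on $(n,n+1)$, so this integral differs from the sum by $O(1/L)$.

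For $\e>0$ define, with $\sup\emptyset=0$,
$$\ell_\e(x,t)=\sup\{s\in(0,t):D_{s,t}(x)>\e\},\qquad
P^\e_{L,R}(a)=\int_{L<|t|<R}\frac{\ell_\e(a+t,|t|)}{t^2}\,dt .$$
Our two criteria are the following.
\begin{itemize}
\item[(SH)] For every $\e>0$ there is an $\e$-Lipschitz subharmonic function $u$ on $\C$ with $\sup_{n\in I}|u(n)-\phi(n)|<\infty$.
\item[(W)] For every $\e>0$,
$$\liminf_{L\to\infty}\ \inf_{(a,R)\ \text{admissible}}\big(D_{L,R}(a)-P^\e_{L,R}(a)\big)\ge0 .$$
\end{itemize}
Thus (W) says that the truncated Hilbert transforms \eqref{hilb} dominate, in the limit, a non-negative correction term. Example \ref{exP} shows that this term cannot be dropped.

\begin{prop}\label{op}
The shift $S$ has $(\beta)$ if and only if {\rm(SH)} holds.
\end{prop}

\begin{proof}
We may assume that $r(S)=1$, so that $\beta_n=e^{\phi(n)}$.

\emph{Necessity.} By Theorem \ref{AE}, after an equivalent renorming, $S$ is the restriction of a decomposable operator $T$ on a Banach space $Y\supset\h$. Fix $0<\e<1$. Finitely many sets $U_j=\zeta_j\exp\{|w|<\e\}$, with $|\zeta_j|=1$ and $1\le j\le N$, cover an annulus $\rho\le|\lambda|\le1/\rho$ with $\rho<1$. Add $U_0=\{|\lambda|<\rho\}$ and $U_\infty=\{|\lambda|>1/\rho\}$. Write $Y^*=\sum Y_j$ with closed invariant subspaces such that $T_j=T^*|Y_j$ has its spectrum in $U_j$. For $1\le j\le N$ we have $T_j=\zeta_je^{A_j}$ with $r(A_j)<\e$. Hence $\|e^{tA_j}\|\le Ce^{\e|t|}$ for all $t\in\C$.

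Let $k\in I$. The Hahn--Banach and open mapping theorems give $\Lambda_j\in Y_j$ with $\sum\Lambda_j(v_k)=\beta_k$ and $\|\Lambda_j\|\le C$, where $C$ does not depend on $k$. If $m\ge1$ and $k-m\in I$, then
\begin{align*}
|\Lambda_0(v_k)|&=|(T_0^m\Lambda_0)(v_{k-m})|\le C\rho^m\beta_{k-m},\\
|\Lambda_\infty(v_k)|&=|(T_\infty^{-m}\Lambda_\infty)(v_{k+m})|\le C\rho^m\beta_{k+m}.
\end{align*}
By \eqref{slow}, one large $m$ makes both bounds at most $\beta_k/4$. So, for all but finitely many $k$, some $j\in\{1,\dots,N\}$ satisfies $|\Lambda_j(v_k)|\ge\beta_k/(2N)$. For this $j$, consider the entire function $f_k(z)=(e^{zA_j}\Lambda_j)(v_0)$. For $n\in I$ and $t\in\C$ we have $f_k(n+t)=\zeta_j^{-n}(e^{tA_j}\Lambda_j)(v_n)$. Therefore
$$|f_k(n+t)|\le C\beta_ne^{\e|t|},\qquad |f_k(k)|\ge\beta_k/(2N).$$
It follows that $u(z)=\sup_{k,t}\big(\log|f_k(z+t)|-\e|t|\big)$ is finite and $\e$-Lipschitz, and that $u-\phi$ is bounded on $I$. Being a continuous supremum of subharmonic functions, $u$ is subharmonic.

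\emph{Sufficiency.} The adjoint $S^*$ is unitarily equivalent to the operator $B(c_n)=(c_{n+1})$ on $X=\{(c_n)_{n\in I}:\sum|c_n/\beta_n|^2<\infty\}$. We show that $B$ has $(\delta)$.

Fix an integer $N\ge2$ and take $u$ from (SH) with $\e=1/N$. Let $\mathcal F$ be the Hilbert space of entire functions $f$ such that $fe^{-u-16|y|/N}\in L^2(\C)$. Translation by $t\in\C$ has norm at most $e^{17|t|/N}$ on $\mathcal F$. By the formula
$$f(z+1)-f(z)=\frac1{2\pi i}\oint_{|t|=N}\frac{f(z+t)}{t(t-1)}\,dt,$$
the translation $\Theta f=f(\cdot+1)$ satisfies $\|\Theta-1\|\le e^{17}/(N-1)$. Put $\zeta=e^{2\pi i/N}$. By the mean value inequality, the maps $E_jf=(\zeta^{jn}f(n))_{n\in I}$ are bounded from $\mathcal F$ to $X$, and $BE_j=E_j\zeta^j\Theta$. We claim that
\begin{equation}\label{span}
X=E_0\mathcal F+\dots+E_{N-1}\mathcal F .
\end{equation}

Let $\chi$ be smooth, supported in the unit disc and equal to $1$ near $0$. For $k\in I$, solve $\bar\partial v=\bar\partial\chi/z$ by Theorem \ref{H}, using the weight $u(k+z)-u(k)$. Then $g_k(k+z)=\chi(z)-zv(z)$ defines an entire function with $g_k(k)=1$. Since $u$ is Lipschitz, the $L^2$ estimate and the mean value inequality give, uniformly in $k$,
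$$|g_k(z)|\le C(1+|z-k|)^3e^{u(z)-u(k)}.$$
Let $s(z)=\sin(\pi z/N)/(\pi z/N)$. For $c\in X$ and $0\le l<N$, set
$$f_l(z)=\sum_{k\in I,\ k\equiv l\ (N)}c_kg_k(z)s(z-k)^5 .$$
As $16-5\pi>1/4$, we have
$$|f_l(z)|e^{-u(z)-16|y|/N}\le C_Ne^{-|y|/(4N)}\sum_k\frac{|c_k/\beta_k|}{(1+|x-k|)^2}.$$
Thus $f_l\in\mathcal F$. Also $f_l(n)=c_n$ when $n\equiv l$ modulo $N$. Hence $c=\sum_jE_j\big(N^{-1}\sum_l\zeta^{-jl}f_l\big)$, which proves \eqref{span}.

Let $K_j$ be the closed disc with centre $\zeta^j$ and radius $e^{17}/(N-1)$. For $\lambda\notin K_j$ we have $(B-\lambda)E_j(\zeta^j\Theta-\lambda)^{-1}f=E_jf$. Given an open cover $\{U_1,U_2\}$ of $\C$, choose $N$ so large that each $K_j$ lies in $U_1$ or in $U_2$. Then \eqref{span} shows that $B$ has $(\delta)$, and Theorem \ref{AE} finishes the proof.
\end{proof}

The first part of the next lemma is a form of Carleman's formula. The second is a Schur test.

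\begin{lem}\label{carl}
Let $u$ be smooth, subharmonic and $\delta$-Lipschitz on $\C$. Let $d\nu(w)=\eta\,\Delta u(w)\,dA(w)$ on $\C_+$, and put
$$N_{s,t}(x)=\int_{s<|w-x|<t}\frac{d\nu(w)}{|w-x|^2},\qquad F_\Omega(z)=\int_\Omega\frac{d\nu(w)}{|z-\bar w|^2}$$
for Borel sets $\Omega\subset\C_+$. Then
$$|D^u_{s,t}(x)-N_{s,t}(x)|\le8\delta\qquad\text{and}\qquad\int_{\C_+}F_\Omega^2\,dA\le6\pi^3\delta\,\nu(\Omega).$$
\end{lem}

\begin{proof}
Put $M(\rho)=\int_0^\pi\big(u(x+\rho e^{i\theta})-u(x)\big)\sin\theta\,d\theta$. Then $|M'+M/\rho|\le4\delta$. Two integrations by parts in $\theta$ give
$$\int_0^\pi\Delta u(x+\rho e^{i\theta})\sin\theta\,d\theta=\Big(M'+\frac M\rho\Big)'+\frac{u(x+\rho)+u(x-\rho)-2u(x)}{\rho^2}.$$
Integration over $s<\rho<t$ yields the first assertion.

By Green's formula, $\Delta u$ has mass at most $2\pi\delta\rho$ in any disc of radius $\rho$. Since $|z-\bar w|\ge y+\eta$, we obtain
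$$\int_{\C_+}\frac{\eta^{-1/2}d\nu(w)}{|z-\bar w|^2}\le\int_{|w-\bar z|\ge y}\frac{\Delta u(w)\,dA(w)}{|w-\bar z|^{3/2}}\le6\pi\delta y^{-1/2}.$$
The Cauchy--Schwarz inequality then gives
$$F_\Omega(z)^2\le6\pi\delta y^{-1/2}\int_\Omega\eta^{1/2}|z-\bar w|^{-2}d\nu(w).$$
It remains to use $\int_{\C_+}y^{-1/2}|z-\bar w|^{-2}dA(z)=\pi^2\eta^{-1/2}$.
\end{proof}

\begin{prop}\label{pot}
Conditions {\rm(SH)} and {\rm(W)} are equivalent.
\end{prop}

\begin{proof}
Fix $0<\e<1$; this is no restriction, as $\ell_\e$ decreases with increasing $\e$. Let $\delta>0$ be sufficiently small in terms of $\e$. The constants $C$ and those in $O(\delta)$ are absolute.

\emph{{\rm(SH)} implies {\rm(W)}.} Take a $\delta$-Lipschitz function $u$ from (SH). After mollification it is smooth. Choose $L_0$ such that $|u-\phi|\le\delta L_0$ on $J$. By \eqref{D1}, \eqref{D2} and Lemma \ref{carl},
\begin{equation}\label{DN}
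\begin{aligned}
D_{s,t}(x)&=N_{s,t}(x)+O(\delta)&&\text{if } s\ge L_0,\ [x-t,x+t]\subset J,\\
N_{s,t}(x)&=O(\delta)&&\text{if } t\le4s.
\end{aligned}
\end{equation}
Let $L\ge L_0/\delta$ and let $(a,R)$ be admissible. For $T=2^iL<R$, $i\ge0$, set
$$X_T=\{x:T\le|x-a|<\min(2T,R)\},\quad \Omega_T=\{w\in\C_+:T/2<|w-a|<3T\}.$$
Suppose that $x\in X_T$ and $\max(y,L_0)<\ell_\e(x,|x-a|)$, where $y>0$. Then $D_{s,|x-a|}(x)>\e$ for some $s>\max(y,L_0)$. By \eqref{DN}, we have $s<T/2$ and $N_{s,T/2}(x)\ge\e/2$. The points $w$ in this last integral lie in $\Omega_T$ and satisfy $|z-\bar w|\le2|w-x|$. Hence $F_{\Omega_T}(z)\ge\e/8$. Chebyshev's inequality and Lemma \ref{carl} now give
$$\int_{X_T}\ell_\e(x,|x-a|)\,dx\le2L_0T+C\delta\e^{-2}\nu(\Omega_T).$$
Divide by $T^2$ and sum over $T$. Each $w$ lies in at most three of the sets $\Omega_T$, so for small $\delta$ we get
\begin{align*}
P^\e_{L,R}(a)&\le4L_0/L+C\delta\e^{-2}N_{L/2,3R}(a)\\
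&\le N_{L,R}(a)+O(\delta)=D_{L,R}(a)+O(\delta).
\end{align*}
As $\delta$ is arbitrarily small, (W) follows.

\emph{{\rm(W)} implies {\rm(SH)}.} Let $\psi$ be the mollification of $\phi$ by a fixed smooth bump dilated to $[-L,L]$. By \eqref{slow} and (W), we can fix $L$ so large that
$$|\psi-\phi|\le\delta L,\qquad|\psi'|\le\delta,\qquad|\psi''|\le\delta/L,$$
and $P^\e_{L,R}(a)\le D_{L,R}(a)+\e$ for all admissible $(a,R)$. In particular,
\begin{equation}\label{psi}
|D^\psi_{s,t}|\le\delta\quad(t\le L),\qquad|D^\psi_{s,t}-D_{s,t}|\le4\delta\quad(s\ge L).
\end{equation}

\emph{Step 1.} For each $a\in\R$ we construct a continuous subharmonic function $u_a$ on $\C_+$ such that
\begin{equation}\label{ua}
u_a(a+iy)\ge\psi(a)-\e y\quad(0<y\le L),\qquad u_a(z)\le\psi(x)+\e y .
\end{equation}
In the unilateral case, the second inequality is asserted only for $|z-a|\le a/2$.

After a translation and the subtraction of a constant, we may write $a=0$ and $\psi(0)=0$. Let $E=\{w:|\xi|>L,\ 0<\eta<\ell_\e(\xi,|\xi|)\}$, and define
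\begin{align*}
u_0(z)={}&\frac y\pi\int_\R\Big(\frac1{|z-t|^2}-\frac{1_{\{|t|>L\}}}{t^2}\Big)\psi(t)\,dt\\
&-\frac{3\delta y}\pi\int_E\Big(\frac1{|z-\bar w|^2}-\frac1{|w|^2}\Big)dA(w).
\end{align*}
Both integrals converge locally uniformly, and the first term is harmonic. The kernel $y|z-\bar w|^{-2}$ is superharmonic in $z$, because it is the harmonic function $(y+\eta)|z-\bar w|^{-2}$ minus the subharmonic function $\eta|z-\bar w|^{-2}$. So $u_0$ is subharmonic.

Put $T=\max(|z|,L)$. We claim that
\begin{equation}\label{key}
\begin{aligned}
\frac\pi y\big(u_0(z)-\psi(x)\big)={}&\Big[D^\psi_{y,T}(x)-3\delta\int_{E\cap\{|w|<2T\}}\frac{dA}{|z-\bar w|^2}\Big]\\
&+\Big[3\delta\int_{E\cap\{|w|<T\}}\frac{dA}{|w|^2}-D^\psi_{L,T}(0)\Big]+O(\delta).
\end{aligned}
\end{equation}
To see this, write $\psi(x)=\frac y\pi\int\psi(x)|z-t|^{-2}dt$. On $|t|>2T$ and $|w|>2T$, the differences of kernels are $O(T|t|^{-3})$ and $O(T|w|^{-3})$, so these regions contribute $O(\delta)$. On $|t|\le2T$, the term $\psi(t)/t^2$ gives $D^\psi_{L,T}(0)+O(\delta)$. The term $(\psi(t)-\psi(x))|z-t|^{-2}$ gives $O(\delta)$ from $|t-x|>T$, and from $|t-x|\le T$ it gives
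$$\int_0^T\frac{\psi(x+\tau)+\psi(x-\tau)-2\psi(x)}{\tau^2+y^2}\,d\tau=D^\psi_{y,T}(x)+O(\delta).$$
Finally, $\int_{T<|w|<2T}|w|^{-2}dA=O(1)$. This proves \eqref{key}.

If $z=iy$ with $y\le L$, then $T=L$ and $|z-\bar w|\ge|w|>L$ on $E$. By \eqref{psi}, the right side of \eqref{key} is then $O(\delta)$. This is the first half of \eqref{ua}.

For general $z$, the second bracket in \eqref{key} vanishes if $T=L$. Otherwise it is at most $P^\e_{L,T}(0)-D^\psi_{L,T}(0)\le\e+4\delta$. In the unilateral case, this is where $|z-a|\le a/2$ is used.

We now show that the first bracket is at most $2\e$. We may suppose that $D^\psi_{y,T}(x)>2\e$. Choose $s\in(y,T)$ with $D^\psi_{s,T}(x)=2\e$, and let $s'=\max(s,L)$. By \eqref{D1} and \eqref{psi}, $2\e\le\delta+2\delta\log(T/s')$, so $s'\le T/10$. Hence $T=|z|$ and $|x|\ge T/2$. If $|\xi-x|<s$, then $|\xi|\in[0.4T,1.1T]$, and the same estimates give
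$$D_{s',|\xi|}(\xi)=D^\psi_{s,T}(x)+O(\delta)>\e .$$
So $\ell_\e(\xi,|\xi|)\ge s$ for these $\xi$, and the half-disc $\{w\in\C_+:|w-x|<s\}$ lies in $E\cap\{|w|<2T\}$. Since $|z-\bar w|\le2|w-x|$ when $|w-x|>y$, the first bracket is at most
$$2\e+2\delta\log(s/y)-\tfrac{3\pi}4\delta\log(s/y)\le2\e .$$
Thus the right side of \eqref{key} is at most $3\e+O(\delta)\le\pi\e$, and \eqref{ua} is proved.

\emph{Step 2.} In the unilateral case we modify $u_a$ to obtain an upper bound on all of $\C_+$. Redefine $\psi(x)=\psi(0)-\delta x$ for $x<0$; the function $\psi$ remains $\delta$-Lipschitz. The harmonic function $V(z)=\psi(0)-\delta x+2\e y$ satisfies $V(z)\le\psi(x)+2\e y$. For $a\le0$, replace $u_a$ by $V$. For $a>0$, put $\tilde u_a=u_a-16\delta a^{-1}\operatorname{Re}(z-a)^2$. On $|z-a|\le a/2$ we have
$$\tilde u_a(z)\le\psi(x)+2\e y-16\delta a^{-1}|z-a|^2 .$$
As $\psi(x)\le\psi(0)-\delta x+3\delta a$ there, we get $\tilde u_a<V$ on the bounding semicircle. Replace $u_a$ by the subharmonic function equal to $\max(\tilde u_a,V)$ in the half-disc and to $V$ elsewhere. The lower bound in \eqref{ua} persists, because $\tilde u_a(a+iy)\ge u_a(a+iy)$, and $V(a+iy)\ge\psi(a)$ for $y\ge a/2$.

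\emph{Step 3.} In both cases we now have $u_a(z)\le\psi(x)+2\e y$ on $\C_+$. Let $U$ be the upper semicontinuous regularization of $\sup_au_a$. It is subharmonic, obeys the same upper bound, and satisfies $U(z)\ge\psi(x)-\e y$ for $y\le L$. Define $u(x)=\psi(x)$ on $\R$, and $u(z)=U(x+i|y|)+2\e|y|$ off $\R$. Then $u(z)\le\psi(x)+4\e|y|$ everywhere. Near a real point $x_0$ we also have
$$u(z)\ge\psi(x_0)-\delta|x-x_0|+\e|y| .$$
So $u$ is upper semicontinuous and has the sub-mean value property at real points too. It is therefore subharmonic on $\C$. The function $\sup_{t\in\C}\big(u(z+t)-5\e|t|\big)$ is subharmonic and $5\e$-Lipschitz, and it equals $\psi$ on $\R$. Since $\psi-\phi$ is bounded on $J$, (SH) holds.
\end{proof}

\section{Unilateral weighted shift operators}

\subsection{Local spectra}
We use the two-constants theorem in the following form. Let $\Omega$ be a domain, $U\subset\Omega$ a closed disc and $K\subset\Omega$ a compact set. Then there are a compact set $K'\subset\Omega$ and $\theta\in(0,1)$ such that
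\begin{equation}\label{two}
\sup_K|G|\le\big(\sup_U|G|\big)^\theta\big(\sup_{K'}|G|\big)^{1-\theta}
\end{equation}
for every analytic function $G$ on $\Omega$.

Let $h=\sum a_nv_n$, and suppose that $f(\lambda)=\sum f_n(\lambda)v_n$ solves $(S-\lambda)f(\lambda)=h$ analytically near a closed disc $U$ not containing $0$. Then $|a_n|\le C/\beta_n$, and $|f_n|\le C/\beta_n$ on $U$. Moreover $a_n=f_{n-1}-\lambda f_n$, where $f_{-1}=0$ in the unilateral case. So, for either kind of shift,
\begin{equation}\label{tel}
\sum_{m<k\le n}a_k\lambda^k=\lambda^{m+1}f_m(\lambda)-\lambda^{n+1}f_n(\lambda)\qquad(\lambda\in U).
\end{equation}

\begin{prop}\label{fatu}
If $r_3(S)=r(S)$, then $S$ has fat local spectra.
\end{prop}

\begin{proof}
The quasi-nilpotent case is trivial, so assume that $r(S)=1$. If $\sigma_S(h)\ne\sigma(S)$, we can take $U$ as above inside $\Omega=\{0<|\lambda|<1\}$. Let $n\to\infty$ along a sequence for which $\beta_n^{1/n}\to1$, and put $G_n(\lambda)=\sum_{k\le n}a_k\lambda^k$. By \eqref{tel}, $G_n=-\lambda^{n+1}f_n$ on $U$. Hence $\sup_U|G_n|\le e^{-cn}$ for some $c>0$ and all large $n$ in the sequence.

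On the other hand, for $0\le k\le n$,
$$|a_k|\le\frac C{\beta_k}\le\frac{C\|S^{n-k}\|}{\beta_n}\le\frac C{\beta_n}\max_{i\le n}\|S^i\|=e^{o(n)} .$$
So $|G_n|\le e^{o(n)}$ on compact subsets of $\Omega$. By \eqref{two}, $G_n\to0$ locally uniformly on $\Omega$. Thus every $a_k$ vanishes, and $h=0$.
\end{proof}

\subsection{When does condition $(C)$ hold?}
Proposition \ref{fatu} and Theorem \ref{known}$(a)$ prove the conjecture in Section 3.2 of \cite{bou}.

\begin{thm}\label{Cu}
For a unilateral weighted shift $S$, the following are equivalent.
\begin{itemize}
\item[$(a)$] The local spectra of $S$ are fat.
\item[$(b)$] Condition $(C)$ holds for $S$.
\item[$(c)$] $r_3(S)=r(S)$.
\end{itemize}
\end{thm}

\subsection{When does property $(\beta)$ hold?}

\begin{thm}\label{betau}
For a unilateral weighted shift $S$ that is not quasi-nilpotent, the following are equivalent.
\begin{itemize}
\item[$(a)$] $S$ has property $(\beta)$.
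\item[$(b)$] $r_1(S)=r(S)$ and {\rm(SH)} holds.
\item[$(c)$] $r_1(S)=r(S)$ and {\rm(W)} holds.
\end{itemize}
\end{thm}

\begin{proof}
Combine Theorem \ref{known}$(a)$ with Propositions \ref{op} and \ref{pot}.
\end{proof}

Shifts with increasing weights are hyponormal and always have $(\beta)$. For decreasing weights the criterion takes a simple form.

\begin{cor}\label{mono}
Suppose that $(\omega_n)$ is non-increasing with a positive limit. Then $S$ has $(\beta)$ if and only if
$$\lim_{k\to\infty}\sum_{1\le j\le k/2}\frac{\omega_{k-j}-\omega_{k+j}}j=0 .$$
\end{cor}

\begin{proof}
Here $r_1(S)=r(S)$ and $\phi$ is concave on $J$. So $P^\e_{L,R}(a)=0$ and $D_{L,R}(a)\le0$ for admissible pairs. The quantity $\log(\omega_{k-j}/\omega_{k+j})$ is comparable to $\omega_{k-j}-\omega_{k+j}\ge0$. Hence, by \eqref{hilb}, (W) says that the part $j>L$ of the displayed sum tends to $0$ as $L\to\infty$, uniformly in $k$. This part is empty for $k<2L$, and each fixed term tends to $0$ as $k\to\infty$. The two conditions are therefore equivalent.
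\end{proof}

\section{Bilateral weighted shift operators}

In this section we abbreviate $r(S)$, $q(S)$, $r_2^+(S)$, and so on, to $r$, $q$, $r_2^+$.

\subsection{Local spectra}

\begin{prop}\label{fatb}
Let $h\in\h$ be non-zero.
\begin{itemize}
\item[$(a)$] If $r_3^-<r_3^+=r$, then $\sigma_S(h)\supset\{r_3^-\le|\lambda|\le r\}$.
\item[$(b)$] If $q=r_2^-<r_2^+$, then $\sigma_S(h)\supset\{q\le|\lambda|\le r_2^+\}$.
\end{itemize}
\end{prop}

\begin{proof}
$(a)$ Normalize $r=1$ and take $\Omega=\{r_3^-<|\lambda|<1\}$. The series $\sum_{k<0}a_k\lambda^k$ converges on $\Omega$. If $U\subset\Omega$, then $\lambda^{m+1}f_m\to0$ on $U$ as $m\to-\infty$. So \eqref{tel} again gives $\sum_{k\le n}a_k\lambda^k=-\lambda^{n+1}f_n$, and the proof of Proposition \ref{fatu} applies.

$(b)$ If $S$ is invertible, apply $(a)$ to $S^{-1}$. This is a shift for the basis $(e_{-n})$, with $r(S^{-1})=1/q$, $r_3^+(S^{-1})=1/r_2^-$ and $r_3^-(S^{-1})=1/r_2^+$. Its local spectra are the reciprocals of those of $S$.

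If $q=0$, suppose that there is a disc $U$ as in \eqref{tel} inside $\Omega=\{0<|\lambda|<r_2^+\}$. Letting $n\to\infty$ in \eqref{tel}, we find that $G_m=\sum_{k>-m}a_k\lambda^k$ equals $\lambda^{1-m}f_{-m}$ on $U$. Since $r_2^-=0$, we have $\sup_U|G_m|^{1/m}\to0$ along a subsequence. Since $|a_{-k}|\le C\|S\|^k$, the functions $|G_m|^{1/m}$ are locally uniformly bounded on $\Omega$. By \eqref{two}, $G_m\to0$ along the subsequence. This forces $h=0$, a contradiction.
\end{proof}

\subsection{When does condition $(C)$ hold?}
Section 4.2 of \cite{bou} conjectures the following equivalence for shifts with $q<r$, without the hypothesis $r_3^-\le r_2^+$. Example \ref{exC} shows that the hypothesis cannot be omitted.

\begin{thm}\label{Cb}
If $q<r$ and $r_3^-\le r_2^+$, then the following are equivalent.
\begin{itemize}
\item[$(a)$] The local spectra of $S$ are fat.
\item[$(b)$] Condition $(C)$ holds for $S$.
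\item[$(c)$] $r_2^-=q$ and $r_3^+=r$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{known}$(b)$, only $(c)\Rightarrow(a)$ needs proof. If $r_3^-<r$ and $q<r_2^+$, the two annuli of Proposition \ref{fatb} cover $\sigma(S)$. If $r_3^-=r$, then $r_2^+=r$ and the second annulus is $\sigma(S)$. If $r_2^+=q$, then $r_3^-=q$ and the first annulus is $\sigma(S)$.
\end{proof}

\begin{ques}
Which bilateral shifts with $q=r$, or with $r_2^+<r_3^-$, satisfy $(C)$?
\end{ques}

\subsection{When does property $(\beta)$ hold?}
Let $S_+$ be the unilateral shift with weights $\omega_0,\omega_1,\dots$. If $S$ is invertible, let $S_-$ be the unilateral shift with weights $\omega_{-1}^{-1},\omega_{-2}^{-1},\dots$. Together with Theorem \ref{betau}, the next result decides $(\beta)$ for every bilateral shift.

\begin{thm}\label{betab}
Let $S$ be a bilateral weighted shift.
\begin{itemize}
\item[$(a)$] If $q=0$, then $S$ has $(\beta)$ if and only if $r^-=0$ and $S_+$ has $(\beta)$.
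\item[$(b)$] If $0<q<r$, then $S$ has $(\beta)$ if and only if $r^-<r_1^+$ and both $S_+$ and $S_-$ have $(\beta)$.
\item[$(c)$] If $0<q=r$, then $(\beta)$, {\rm(SH)} and {\rm(W)} are equivalent.
\end{itemize}
\end{thm}

\begin{proof}
In case $(c)$ we have $r_1(S)=r$, so Propositions \ref{op} and \ref{pot} apply. Necessity in $(a)$ and $(b)$ follows from Theorem \ref{known}$(b)$, because $S_+$ and $S_-$ are restrictions of $S$ and $S^{-1}$.

For sufficiency, note that $S$ is upper triangular, with diagonal entries $S_+$ and an operator of spectral radius $r^-$. If $r^-=0$, then $(R_2)$ proves $(a)$. In general, $(R_2)$ shows that $S$ has $(\beta)$ at every point with $|\lambda|>r^-$. In case $(b)$, the inverse $S^{-1}$ is upper triangular, with diagonal entries $S_-$ and an operator of spectral radius $1/r_1^+$. So $S$ also has $(\beta)$ at every point with $|\lambda|<r_1^+$. The two regions cover $\C$.
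\end{proof}

\begin{thm}\label{dec}
A bilateral weighted shift $S$ is decomposable if and only if either it is quasi-nilpotent, or $r_1(S)=r(S)>0$ and the series
$$\sum_{j=1}^\infty\frac1j\log\frac{\omega_{k+j}}{\omega_{k-j}}$$
converges uniformly with respect to $k\in\Z$.
\end{thm}

\begin{proof}
By Theorem \ref{known}$(b)$ we may assume that $r_1(S)=r(S)>0$. By \eqref{hilb}, uniform convergence of the series is equivalent to
\begin{equation}\label{unif}
\lim_{L\to\infty}\ \sup_{a\in\R,\ R>L}|D_{L,R}(a)|=0 .
\end{equation}
The adjoint $S^*$ is a shift for the basis $(e_{-n})$, and its function $\phi$ is $-\phi(-x)$. Passing to $S^*$ therefore replaces $D_{s,t}(x)$ by $-D_{s,t}(-x)$. By Theorems \ref{AE} and \ref{betab}$(c)$, $S$ is decomposable if and only if $S$ and $S^*$ both satisfy (W). As $P^\e_{L,R}\ge0$, this implies \eqref{unif}.

Conversely, \eqref{unif} implies that $\ell_\e$ is bounded by some $L_0=L_0(\e)$, both for $S$ and for $S^*$. Then $P^\e_{L,R}\le2L_0/L$, and (W) holds for both operators.
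\end{proof}

\section{Examples and comments}

The first example answers Questions 1 and 2 of \cite{bou}. A local spectrum of a unilateral shift need not contain the disc of radius $r_3(S)$, and it need not be a disc centred at the origin.

\begin{exm}
We construct a unilateral shift with $r_3(S)=2$ and a vector $h$ with $\limsup\|S^nh\|^{1/n}\ge2$ but $1\notin\sigma_S(h)$.

Let $U=\{|\lambda-1|<1/20\}$, $Q_0=1$ and $N_0=0$. Suppose that a polynomial $Q_{j-1}$ of degree at most $N=N_{j-1}$ is given. For a large integer $p$, let $R$ be the Taylor polynomial of degree $N$ at $0$ of $Q_{j-1}(z)(1-z)^{-p}$. Its coefficients are $O(p^N)$ as $p\to\infty$. Put $Q_j=(1-z)^pR$, $d=p+N$, $N_j=2d$, and
$$\beta_n=2^{N_j}64^{\,n-N_j}\qquad(N<n\le N_j).$$
Then $Q_j\equiv Q_{j-1}$ modulo $z^{N+1}$. Let $s_n$ be the $n$th partial sum of $Q_j$, and let $\lambda\in U$. For $N<n\le d$ we have $\beta_n\le16^{-d}$ and $|\lambda^{-n-1}s_n(\lambda)|=O(p^N4^p)$. For $d<n\le2d$ we have $\beta_n|\lambda|^{-n-1}=O(5^d)$ and $s_n(\lambda)=Q_j(\lambda)=O(p^N20^{-p})$. So we can choose $p$ such that
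$$\sum_{N<n\le N_j}\beta_n\sup_{\lambda\in U}|\lambda^{-n-1}s_n(\lambda)|\le2^{-j}.$$

The resulting weights are at most $64$, and $r_3(S)=2$. The polynomials $Q_j$ converge coefficientwise to a formal series $\sum a_nz^n$ with $a_0=1$ and partial sums $s_n$. The function $f(\lambda)=-\sum\lambda^{-n-1}s_n(\lambda)v_n$ is analytic on $U$, and $(S-\lambda)f(\lambda)$ is the constant vector $h=\sum a_nv_n$. Finally, $\|S^nh\|\ge\beta_n$.
\end{exm}

The next example answers Questions 3 and 4 of \cite{bou}, which ask whether $(\beta)$ follows from $r_1(S)=r(S)$, or from almost periodicity of the weights.

\begin{exm}
Let $n_1=0$ and $n_i=2^{2^i}$ for $i\ge2$. Put $\omega_n=1+1/i$ for $n_i\le n<n_{i+1}$. The weights decrease to $1$, so $S$ satisfies $(C)$. At $k=n_{i+1}$, the sum in Corollary \ref{mono} is at least $c\,2^i/i^2$. Thus $S$ fails $(\beta)$.
\end{exm}

\begin{exm}
Let $\omega_n=\exp(1/\log(|n|+2))$ for $n\in\Z$. Splitting the series of Theorem \ref{dec} at $j=|k|/2$ and $j=2|k|$, one sees that its tail beyond $L$ is $O(1/\log L)$, uniformly in $k$. Hence $S$ is decomposable, and $S_+$ has $(\beta)$. Both operators violate \eqref{beur}, since $\log\beta_n\sim n/\log n$.
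\end{exm}

\begin{exm}\label{exP}
The term $P^\e_{L,R}$ in (W) is needed. Choose a Lipschitz function $G$, supported in $[1,2]$ and smooth off $3/2$, with $G(x)=|x-3/2|$ near $3/2$ and $\int G(x)x^{-2}dx=0$. Put
$$\delta_j=\frac1{\log\log j},\qquad\Phi(x)=\sum_{j\ge3}\delta_j2^jG(2^{-j}x),\qquad\beta_n=e^{\Phi(n)}\quad(n\in\Z).$$
Then $\omega_n\to1$ as $|n|\to\infty$, and by \eqref{D2},
\begin{equation}\label{series}
D_{s,t}(a)=\sum_j\delta_jD^G_{2^{-j}s,2^{-j}t}(2^{-j}a)+O(1/s).
\end{equation}
Since $G$ is bounded and semiconvex, $D^G_{s,t}(x)\ge-C$ always. For $|x|\ge4$ we have $|D^G_{s,t}(x)|\le Cx^{-2}$. For $|x|\le1/2$, the quantity $D^G_{s,t}(x)$ is bounded, and it is $O(|x|)$ unless $s$ or $t$ lies in $[1/2,5/2]$. So any collection of terms of \eqref{series} with $j\ge j_0$ has sum at least $-C\delta_{j_0}$, while the terms with $j<j_0$ are $O(1/s)$. It follows that
$$\liminf_{L\to\infty}\ \inf_{a,R}D_{L,R}(a)\ge0,\qquad\sup_{R>L\ge1}|D_{L,R}(0)|<\infty .$$
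Now take $s=2^j/\log j$ and $|x-3\cdot2^{j-1}|\le s$. The $j$th term in the expansion of $D_{s,x}(x)$ is $2+O(\delta_j)$, and the other terms add up to at least $-o(1)$. So $\ell_1(x,x)\ge s$ for large $j$. Since $\sum(\log j)^{-2}=\infty$, we get $P^1_{L,R}(0)\to\infty$ as $R\to\infty$. Thus $S$ fails $(\beta)$.
\end{exm}

The last example disproves both bilateral conjectures in Section 4.2 of \cite{bou}.

\begin{exm}\label{exC}
We construct a bilateral shift with $r_2^-=q=1/8$ and $r_3^+=r=8$ that fails $(C)$.

Let $U=\{|\lambda-1|\le1/4\}$ and $N_{-1}=N_0=0$. At stage $j\ge1$ we put $\kappa=(-1)^j$ and define $\beta_{\kappa n}$ for $N_{j-2}<n\le N_j$. Let $M_j$ be the maximum of $8^{|n|}\beta_n$ over $n=0$ and the indices treated up to stage $j-2$, and let $\tau_j=2^{-j}/M_j$. Both $\tau_j$ and $\tau_{j+1}$ are known when stage $j$ begins.

Suppose that Laurent polynomials $Q_{i,j-1}$, $1\le i\le j$, are given, with $Q_{j,j-1}=1$. By Runge's theorem there are polynomials $G_{i,j}$ such that $|G_{i,j}(\mu)|\le\tau_j$ for $|\mu|\le1/2$, and
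$$Q_{i,j}(\lambda):=Q_{i,j-1}(\lambda)+G_{i,j}(\lambda^\kappa)\quad\text{satisfies}\quad|Q_{i,j}|\le\tau_{j+1}\text{ on }U .$$
Let $d_j>N_{j-2}$ exceed the degrees of these $G_{i,j}$, and put $N_j=(j+1)d_j$. Define
$$\frac{\beta_{\kappa n}}{\beta_{\kappa(n-1)}}=\begin{cases}1/8&\text{if }N_{j-2}<n\le d_j,\\ 8&\text{if }d_j<n\le N_j.\end{cases}$$
All the weights equal $8$ or $1/8$, and $\beta_{\kappa N_j}\ge8^{N_j-2d_j}$. So the four radii have the stated values. Moreover, $\beta_{\kappa n}\le M_j8^{-n}$ for $0\le n\le d_j$.

Write $G=G_{i,j}=\sum g_kz^k$. Cauchy's estimates give $|g_k|\le2^k\tau_j$, so $\|G(S^\kappa)e_0\|=O(2^{-j})$. Let $j>i$, $\lambda\in U$ and $\mu=\lambda^\kappa$. Then $|G(\mu)|\le2\tau_j$ and $|\mu|\ge3/4$. The $n$th coefficient of the polynomial $(G(z)-G(\mu))/(z-\mu)$ is
$$\mu^{-n-1}\Big(G(\mu)-\sum_{k\le n}g_k\mu^k\Big)=O(2^n\tau_j).$$
Hence the Laurent polynomial $(G(z^\kappa)-G(\lambda^\kappa))/(z-\lambda)$, evaluated at $S$ and applied to $e_0$, gives a vector $f_{i,j}(\lambda)$ of norm $O(2^{-j})$, uniformly on $U$. Since $Q_{i,j}\to0$ on $U$ as $j\to\infty$, we obtain
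$$(S-\lambda)\sum_{j\ge i}f_{i,j}(\lambda)=e_0+\sum_{j\ge i}G_{i,j}\big(S^{(-1)^j}\big)e_0=:h_i\qquad(\lambda\in U).$$
So each $\sigma_S(h_i)$ misses the interior of $U$, and $h_i\to e_0$. But $1\in\sigma_S(e_0)$ by Theorem \ref{known}$(b)$. Therefore $(C)$ fails.

For a non-invertible example, replace the ratio $8$ by $8j$ at the odd stages. Then $r_2^-=q=0$ and $r_3^+=r=8$. The argument is unchanged, because $S^{-1}$ is applied only to finitely supported vectors.
\end{exm}

Finally, \cite{bou} asks whether a bilateral shift whose spectrum is a circle always satisfies $(C)$. Classical quasi-analyticity shows that it need not. Take $\beta_n=\exp(-|n|/\log(|n|+e))$. Every unimodular $\lambda$ has the eigenvector $\sum\lambda^{-n}v_n$. The functions $\sum c_n\beta_ne^{in\theta}$, $c\in\ell^2$, lie in a quasi-analytic Denjoy class, so the eigenvectors for $\lambda$ in any proper closed arc span a dense subspace. Condition $(C)$ would then force $\sigma(S)$ to lie in that arc, which is false.

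\end{document}
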